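# A short proof of the Godefroy–Kalton principle for free Banach lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avilés, Martínez-Cervantes, Rodríguez and Tradacete proved that every Banach space with a 1-unconditional basis has the isometric lattice-lifting property. We prove this from one formula and one order inequality, both valid in an arbitrary Banach lattice. The proof uses no linear functionals and no description of the free Banach lattice or its norm. In a separate section we extend the theorem to unconditional sums of Banach lattices.

## 1. The theorem and its known proofs

All spaces are real. A *lattice homomorphism* is a bounded linear operator $T$ satisfying $|Tx|=T|x|$.

The free Banach lattice $FBL[X]$ over a Banach space $X$ was introduced in [3]. It comes with a linear isometry $\delta_X:X\to FBL[X]$. Every bounded operator from $X$ into a Banach lattice extends through $\delta_X$ to a unique lattice homomorphism, which has the same norm. If $X$ is itself a Banach lattice, extending the identity gives a contractive lattice homomorphism
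$$\beta_X:FBL[X]\to X,\qquad \beta_X\delta_X=\mathrm{id}_X .$$

The main theorem of [2] is the following.

**Theorem A** ([2, Theorem 4.1]). *Let $X$ be a Banach space with a 1-unconditional basis, ordered coordinatewise. Then $X$ has the isometric lattice-lifting property: there is a lattice homomorphism $T:X\to FBL[X]$ with $\beta_XT=\mathrm{id}_X$ and $\|T\|=1$.*

### Previous proofs

I know of two proofs, the same two that are cited in the 2026 paper [5]. Both realize $FBL[X]$ as a lattice of functions on $X^*$, with the norm found in [3]:
$$
\|f\|=\sup\Big\{\sum_{i=1}^k|f(x_i^*)| \;:\; k\in\mathbb N,\ x_i^*\in X^*,\ \sup_{x\in B_X}\sum_{i=1}^k|x_i^*(x)|\le1\Big\}. \tag{1}
$$

- The original proof [2] builds disjoint functions from infinite products of cut-off functions. An approximation argument, resting on three lemmas and the Stone–Weierstrass theorem, shows that they belong to $FBL[X]$. A fourth lemma, an inequality in $X^*$, is used to estimate (1).
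- Oikhberg, Taylor, Tradacete and Troitsky [6, Theorem 8.3] gave a second proof, which also covers free $p$-convex Banach lattices. Their disjoint functions are positive parts of weighted series in the $|\delta_Xe_n|$, so membership in the free lattice is automatic. The norm is still estimated by testing against finite families of functionals. (I describe this proof from memory. No argument below depends on it.)

A version for free lattices associated with other classes of Banach lattices is in [4, Proposition 3.7].

### What is new

The main contribution is a direct proof of the following statement, which does not mention free lattices.

**Theorem 1.** *Let $X$ be a Banach space with a 1-unconditional basis $(e_n)$, ordered coordinatewise. Let $Y$ be a Banach lattice, $Q:Y\to X$ a lattice homomorphism, and $S:X\to Y$ a bounded linear operator with $QS=\mathrm{id}_X$. Then there is a lattice homomorphism $T:X\to Y$ with $QT=\mathrm{id}_X$ and $\|T\|\le\|S\|$.*

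This statement is equivalent to Theorem A by [2, Proposition 2.1], a fact we do not use. The simplification is that the whole norm computation is replaced by an inequality between vectors of $Y$: *$|Tx|$ lies below the average of $|Sx'|$ over all sign changes $x'$ of $x$.* In addition, the vectors $Te_n$ are given by a symmetric formula from which their disjointness can be read off.

The individual devices are classical. Taking positive parts of differences is a standard way to produce disjoint sequences (see [1]) and is used in [6]. Countable disjoint families are known to lift through lattice quotients [7, Theorem 9.1]. Averaging over signs is also standard, and is applied to scalars in [2, Lemma 4.6].

Section 2 contains the entire proof. Section 3 compares it with the earlier ones. Section 4 proves an extension that appears to be new and is not needed for Theorem A.

## 2. The proof

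Besides the definition of a Banach lattice and the continuity of its operations, we use two elementary vector lattice identities. The first is $v^+\wedge(-v)^+=0$. The second says that, for pairwise disjoint $f_1,\dots,f_N\ge0$ and real $a_1,\dots,a_N$,
$$
\Big|\sum_{n=1}^N a_nf_n\Big|=\sum_{n=1}^N|a_n|f_n=\bigvee_{n=1}^N|a_n|f_n . \tag{2}
$$

**Proof of Theorem 1.** Multiplying the $e_n$ by positive scalars changes neither the order nor 1-unconditionality, so we may assume $\sum_n\|e_n\|<\infty$. We can then define
$$
f_n=\Big(|Se_n|-\sum_{m\ne n}|Se_m|\Big)^+\in Y. \tag{3}
$$
Clearly $0\le f_n\le|Se_n|$. Since $Q|Se_m|=|QSe_m|=e_m$, we have
$$Qf_n=\Big(e_n-\sum_{m\neq n}e_m\Big)^+=e_n .$$
The $f_n$ are pairwise disjoint, because for $m\ne n$
$$f_n\wedge f_m\le\big(|Se_n|-|Se_m|\big)^+\wedge\big(|Se_m|-|Se_n|\big)^+=0 .$$

Define $T$ linearly on the span of the basis by $Te_n=f_n$, and let $x=\sum_{n=1}^Na_ne_n$. Then $QTx=x$, and $|Tx|=T|x|$ by (2).

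For $\varepsilon\in\{-1,1\}^N$ put $x_\varepsilon=\sum_{n=1}^N\varepsilon_na_ne_n$, and let $\mathbb E$ denote the average over these $2^N$ choices of signs. Since $a_ne_n=\mathbb E(\varepsilon_nx_\varepsilon)$, identity (2) and the triangle inequality give
$$
|Tx|=\bigvee_{n=1}^N|a_n|f_n\le\bigvee_{n=1}^N|S(a_ne_n)|=\bigvee_{n=1}^N\big|\mathbb E(\varepsilon_nSx_\varepsilon)\big|\le\mathbb E|Sx_\varepsilon| . \tag{4}
$$
By 1-unconditionality $\|x_\varepsilon\|=\|x\|$, so $\|Tx\|\le\|S\|\,\|x\|$. Thus $T$ extends to $X$ with $\|T\|\le\|S\|$, and the identities $QTx=x$ and $|Tx|=T|x|$ persist by continuity. ∎

**Proof of Theorem A.** Apply Theorem 1 with $Y=FBL[X]$, $Q=\beta_X$ and $S=\delta_X$. Then $\|x\|=\|\beta_XTx\|\le\|Tx\|\le\|x\|$ for every $x\in X$, so $T$ is an isometry. ∎

## 3. Comparison with the earlier proofs

| Task | In [2] | Here |
|---|---|---|
| Define $f_n$ | Two parameter sequences, cut-offs, infinite products | Formula (3) |
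| Show $f_n\in FBL[X]$ | Lemmas 4.2, 4.4, 4.5 and Step 3 | Automatic |
| Prove disjointness | Pointwise cases on $X^*$ | $v^+\wedge(-v)^+=0$ |
| Show $\beta_Xf_n=e_n$ | Identify $\beta_X$ through evaluations | Apply $Q$ to (3) |
| Bound the norm | Formula (1), Lemma 4.6 and Step 5 | Line (4) |

The saving in the second row is already achieved in [6]. The further gain over both proofs is that the functional representation, formula (1) and the estimate over families of functionals all disappear. The only facts used about $FBL[X]$ are that $\delta_X$ is a linear contraction and that $\beta_X$ is a contractive lattice homomorphism with $\beta_X\delta_X=\mathrm{id}_X$.

For this reason the $p$-convex version in [6] needs no further argument. Suppose that $X$ is as in Theorem A and is $p$-convex with constant 1, where $1\le p\le\infty$. Take $Y=FBL^{(p)}[X]$, let $S$ be the canonical isometry, and let $Q$ be the contractive lattice homomorphism extending $\mathrm{id}_X$. Theorem 1 gives a lattice isometric embedding $T:X\to FBL^{(p)}[X]$, and $TQ$ is a contractive lattice homomorphic projection onto its range.

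## 4. A supplement: unconditional sums

Following [2], a Banach lattice $Z$ has the *lattice-lifting property with constant $\lambda$* if $\beta_Z$ has a right inverse that is a lattice homomorphism of norm at most $\lambda$. A *topological order unit* is a positive vector that generates a dense ideal. Every separable Banach lattice has one.

Let $E$ have a normalized 1-unconditional basis $(e_n)$, and let $X_n$ be nonzero Banach lattices. The Banach lattice $(\bigoplus_nX_n)_E$ consists of the sequences $(x_n)$, with $x_n\in X_n$, for which $\sum_n\|x_n\|e_n$ converges. It has the coordinatewise order and the norm $\|\sum_n\|x_n\|e_n\|_E$.

**Theorem 2.** *Suppose that every $X_n$ has a topological order unit and has the lattice-lifting property with constant $\lambda$. Then $X=(\bigoplus_nX_n)_E$ has the lattice-lifting property with constant $\lambda$.*

Theorem A is the case $X_n=\mathbb R$. The idea of separating the summands by means of their units comes from the theorem of de Pagter and Wickstead on $\ell_1$-sums of projective Banach lattices [7, Theorem 11.8].

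We use Kakutani's representation theorem (see [1]): the ideal generated by a vector $y>0$ in a Banach lattice is lattice isomorphic to some $C(K)$, with $y$ corresponding to the constant function 1.

**Proof.** Write $Y=FBL[X]$, $\delta=\delta_X$ and $\beta=\beta_X$, and regard each $X_n$ as a sublattice of $X$. Let $\alpha_n:X_n\to FBL[X_n]$ be a lattice homomorphism with $\beta_{X_n}\alpha_n=\mathrm{id}$ and $\|\alpha_n\|\le\lambda$. Let $J_n:FBL[X_n]\to Y$ be the lattice homomorphism extending $\delta|_{X_n}$, and put $R_n=J_n\alpha_n$. Uniqueness of extensions gives $\beta J_n=\beta_{X_n}$, so $\beta R_nx=x$ for $x\in X_n$.

Every continuous lattice seminorm $p$ on $Y$ satisfies
$$
p(R_nx)\le\lambda\sup\{p(\delta z):z\in X_n,\ \|z\|\le\|x\|\}\qquad(x\in X_n). \tag{5}
$$
Indeed, let $q$ be the canonical lattice homomorphism from $Y$ into the completion of $(Y/\ker p,\,p)$. Then $qJ_n$ is the lattice homomorphism extending $q\delta|_{X_n}$. These two operators therefore have the same norm, which gives (5).

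*Making the ranges disjoint.* Choose topological order units $u_n\in X_n$ with $\sum_n\|u_n\|<\infty$, and put
$$y_n=R_nu_n,\qquad f_n=\Big(y_n-\sum_{m\ne n}y_m\Big)^+ .$$
As in Section 2, the $f_n$ are pairwise disjoint, $0\le f_n\le y_n$, and $\beta f_n=u_n=\beta y_n$.

Represent the ideal $I_n$ generated by $y_n$ as a space $C(K_n)$ with $y_n=1$, and let $M_n:I_n\to I_n$ be multiplication by $f_n$. This map preserves moduli, and whenever $|y|\le cy_n$ we have
$$|M_ny|\le|y|,\qquad |M_ny|\le cf_n,\qquad |y-M_ny|\le c(y_n-f_n).$$
By the first inequality, $M_n$ extends to a lattice homomorphism on $\overline{I_n}$ that still satisfies $|M_ny|\le|y|$. By the second, the ranges of these extensions are pairwise disjoint. By the third, $\beta M_n=\beta$ on $\overline{I_n}$.

Since $u_n$ is a topological order unit, $R_n(X_n)\subseteq\overline{I_n}$. For $x=x_1+\dots+x_N$ with $x_n\in X_n$, we may therefore define
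$$Tx=\sum_{n=1}^NM_nR_nx_n .$$
Then $\beta Tx=x$ and $|Tx|=T|x|$. Such vectors $x$ are dense in $X$, so it remains to prove $\|Tx\|\le\lambda\|x\|$.

*The norm estimate.* Put $w_n=|M_nR_nx_n|$. These vectors are pairwise disjoint, their sum is $|Tx|$, and $w_n\le|R_nx_n|$. Choose a positive $\varphi\in B_{Y^*}$ with $\varphi(|Tx|)=\|Tx\|$, and define continuous lattice seminorms on $Y$ by
$$p_n(y)=\lim_{k\to\infty}\varphi(|y|\wedge kw_n).$$

Take any $z_n\in X_n$ with $\|z_n\|\le\|x_n\|$. Disjointness and the averaging used in (4) give, for every $k$,
$$\sum_{n=1}^N\big(|\delta z_n|\wedge kw_n\big)\le\bigvee_{n=1}^N|\delta z_n|\le\mathbb E\,\Big|\delta\Big(\sum_{n=1}^N\varepsilon_nz_n\Big)\Big| .$$
The right-hand side has norm at most $\|x\|$. Applying $\varphi$ and letting $k\to\infty$, we obtain $\sum_np_n(\delta z_n)\le\|x\|$. Since the $z_n$ can be chosen independently of one another, (5) yields
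$$\|Tx\|=\sum_{n=1}^N\varphi(w_n)=\sum_{n=1}^Np_n(w_n)\le\sum_{n=1}^Np_n(R_nx_n)\le\lambda\|x\| .\qquad∎$$

For example, $C[0,1]$ has the lattice-lifting property [2, Corollary 3.3]. Hence so do $c_0(C[0,1])$ and $\ell_p(C[0,1])$ for $1\le p<\infty$.
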